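# Classical and variational Poisson cohomology: a proof by attaching a leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakalov, De Sole, Heluani, Kac and Vignoli proved that the variational and the classical cohomology of a Poisson vertex algebra agree when it is an algebra of differential polynomials in finitely many variables. We give a short direct proof. Classical cochains are functions on labelled forests. We define one operator on them, which attaches a leaf. Its anticommutator with the multiplicative part of the differential is triangular, and the diagonal entry is a positive integer for every forest with an edge. The theorem follows. The proof applies to the symmetric algebra of an arbitrary $\mathbb F[\partial]$-module.

## 1. Introduction

Let $\mathbb F$ be a field of characteristic $0$. A Poisson vertex algebra (PVA) is a unital commutative associative algebra $\mathcal V$ with a derivation $\partial$ and a Lie conformal bracket $[a_\lambda b]$ satisfying the Leibniz rule. It has a variational complex $C_{\rm PV}(\mathcal V)$ [7] and a classical complex $C_{\rm cl}(\mathcal V)$ [2]. They are related by a canonical embedding $\varphi\colon C_{\rm PV}(\mathcal V)\to C_{\rm cl}(\mathcal V)$. All three are recalled in Section 2. Comparing the two complexes is a key step in computing vertex algebra cohomology [4].

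**Theorem.** *Let $\mathcal V$ be a PVA which, as a differential algebra, is the symmetric algebra $S(U)$ of an $\mathbb F[\partial]$-module $U$. Then $\varphi$ induces an isomorphism*
$$H^n_{\rm PV}(\mathcal V)\xrightarrow{\ \sim\ }H^n_{\rm cl}(\mathcal V)\qquad\text{for all }n\ge0.$$

If $U$ is free of finite rank $N$, then $S(U)$ is the algebra of differential polynomials in $N$ variables. This case is the main theorem of Bakalov, De Sole, Heluani, Kac and Vignoli [1, Theorems 1.1 and 5.2], which answered a question from [2].

**Previous proofs.** The proof in [1] takes injectivity from [2] and proves surjectivity in three stages.

1. It constructs sesquilinear Hochschild and Harrison complexes. It identifies the associated graded of $C_{\rm cl}$ with the symmetric part of the latter, using a basis theorem for graphs [3] and identities for monotone permutations [5].
2. It extends the Hochschild–Kostant–Rosenberg theorem to the differential setting (by an argument of Etingof) and then to the sesquilinear setting. This uses derived Hom, Koszul resolutions, and the freeness of the augmentation ideal over $\mathbb F[\partial]$.
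3. It extracts the Harrison part using Eulerian idempotents.

More recently, Butson and Nair [6, Section 8] proved a comparison theorem in the language of $D$-modules on a curve, for algebras that are "very smooth". Their argument also passes through Harrison complexes, and uses operadic homological algebra. Their applications include arc spaces of affine symplectic varieties, a generality not treated here.

**What is new.** Our proof uses none of these tools. It stays inside $C_{\rm cl}$, rests on one identity (Lemma 2), and gives injectivity and surjectivity together. The only fact we import is that the complexes in the statement are well defined.

The statement is also more general than that of [1], since $U$ need be neither free nor finitely generated. It covers $S(R)$ for every Lie conformal algebra $R$. An example is the Virasoro conformal algebra $R=\mathbb F[\partial]L\oplus\mathbb FC$ with $\partial C=0$, for which the freeness used in [1] fails.

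**Credit.** The idea of pulling a generator off a vertex onto a new leaf appears in work of Sinha and Walter [9, Lemma 2.15]; see also [8, Appendix A]. They use it to compute the Harrison homology of a free graded commutative algebra with trivial coefficients, on trees labelled by the augmentation ideal. We use a version that acts directly on classical PVA cochains. It has an extra term, $-1\otimes a$ in (6), which handles the label $1$ and removes any need to normalize cochains. The grading by the number of edges comes from [2], and the last step of Section 4 is the standard reduction also used in [1].

## 2. The two complexes

### 2.1. Definitions

We follow [1, Sections 2 and 4]. Put
$$\mathcal V_n=\mathcal V[\lambda_1,\dots,\lambda_n]\big/(\partial+\lambda_1+\dots+\lambda_n)\mathcal V[\lambda_1,\dots,\lambda_n].$$
Graphs are oriented and have no loops. A *forest* is a graph with no cycles, oriented or not. A *leaf* is a vertex lying on exactly one edge.

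A *classical cochain* $Y\in C^n_{\rm cl}$ assigns to each graph $\Gamma$ on $\{1,\dots,n\}$ a linear map $Y^\Gamma\colon\mathcal V^{\otimes n}\to\mathcal V_n$, subject to three conditions.

* **(C1)** $Y^\Gamma=0$ unless $\Gamma$ is a forest. For every oriented cycle $c$ in a graph $\Gamma$, we have $\sum_{e\in c}Y^{\Gamma\setminus e}=0$.
* **(C2)** For $\sigma\in S_n$,
$$Y^{\sigma(\Gamma)}_{\lambda_1,\dots,\lambda_n}(v_1,\dots,v_n)=\operatorname{sign}(\sigma)\,Y^\Gamma_{\lambda_{\sigma(1)},\dots,\lambda_{\sigma(n)}}(v_{\sigma(1)},\dots,v_{\sigma(n)}).$$
* **(C3)** For a connected component $K$ of $\Gamma$, put $\Lambda_K=\sum_{i\in K}\lambda_i$ and $\partial_K=\sum_{i\in K}\partial_i$, where $\partial_i$ is $\partial$ acting on the $i$-th tensor factor. Then $Y^\Gamma(v)$ is a polynomial in the $\Lambda_K$, and $Y^\Gamma(\partial_Kv)=-\Lambda_KY^\Gamma(v)$.

By (C1) for cycles of length two, reversing an edge changes the sign of $Y^\Gamma$.

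For a forest $\Gamma$ on $n+1$ vertices, the differential is [1, (4.9)]
$$
\begin{aligned}
(dY)^\Gamma_{\lambda_1,\dots,\lambda_{n+1}}&(v_1,\dots,v_{n+1})
=\sum_{j\text{ isolated}}(-1)^{n-j}\big[{v_j}_{\,\lambda_j}\,Y^{\Gamma-j}_{\dots}(\dots)\big]\\
&+\sum_{i<k,\ \epsilon(i,k)=0}(-1)^{n+i+k-1}\,Y^{\pi_{ik}\Gamma}_{\lambda_i+\lambda_k,\dots}\big([{v_i}_{\,\lambda_i+X(i)}\,v_k],\dots\big)\\
&+\sum_{i<k}\epsilon(i,k)(-1)^{n+i+k-1}\,Y^{\pi_{ik}\Gamma}_{\lambda_i+\lambda_k,\dots}(v_iv_k,\dots)\\
&+\sum_{\ell\text{ leaf}}o(\ell)(-1)^{n+\ell-1}\,Y^{\Gamma-\ell}_{\dots,\lambda_{m(\ell)}+\lambda_\ell+\partial,\dots}(\dots)_\to v_\ell .
\end{aligned}\tag{1}
$$
The notation is as follows.

* Dots stand for the remaining variables and arguments, in their original order. The arrow means that $\partial$ acts on $v_\ell$.
* $\Gamma-j$ is $\Gamma$ with the vertex $j$ deleted. The graph $\pi_{ik}\Gamma$ is obtained by collapsing $i$, $k$ and any edge between them to one vertex, placed first.
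* $\epsilon(i,k)$ is $1$ if $i\to k$ is an edge, $-1$ if $k\to i$ is an edge, and $0$ otherwise.
* $m(\ell)$ is the neighbour of the leaf $\ell$. The sign $o(\ell)$ is $+1$ if the edge at $\ell$ points towards $\ell$, and $-1$ otherwise.
* $X(i)=\sum_j(\lambda_j+\partial_j)$, summed over the other vertices $j$ in the component of $i$.

Formula (1) defines a cochain, and $d^2=0$ [2, Section 10].

A *variational cochain* $f\in C^n_{\rm PV}$ is a linear map $\mathcal V^{\otimes n}\to\mathcal V_n$ satisfying (C2) and (C3) for the edgeless graph, together with the Leibniz rule
$$f_{\lambda_1,\dots}(ab,\dots)=f_{\lambda_1+\partial,\dots}(a,\dots)_\to b+f_{\lambda_1+\partial,\dots}(b,\dots)_\to a\tag{2}$$
in the first, and hence in every, argument. Its differential is given by (1) for the edgeless graph. The map $\varphi$ extends $f$ by zero to graphs with edges. We identify $C_{\rm PV}$ with its image.

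### 2.2. Labelled forests

From now on $\mathcal V=S(U)$. Fix an $\mathbb F$-basis $\{x_\alpha\}$ of $U$, so that $\mathcal V$ is the polynomial algebra in the $x_\alpha$. We write $\deg$ for the polynomial degree.

A *labelled forest* $T=(\Gamma;v_1,\dots,v_n)$ is a forest with linearly ordered vertices and a monomial $v_j$ at each vertex $j$. We write $Y(T)=Y^\Gamma(v_1,\dots,v_n)$ and extend this notation multilinearly in the labels. These values determine $Y$. By (C2), reordering the vertices, together with their labels and edges, multiplies $Y(T)$ by the sign of the permutation.

By (C3), we may regard $Y(T)$ as a polynomial with one variable $\Lambda_K$ for each component, modulo $\partial+\sum_K\Lambda_K$. (The substitution $\Lambda_K=\sum_{i\in K}\lambda_i$ is injective: to undo it, set all but one $\lambda_i$ in each component equal to zero.) Every operation on forests used below induces a bijection on components. We match the variables $\Lambda_K$ by this bijection and omit them from the notation.

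For such a polynomial $P$, a vertex $j$ in the component $K$, and $a\in\mathcal V$, put
$$P*_ja=P(\dots,\Lambda_K+\partial,\dots)_\to a .$$
This is well defined on the quotient because $\partial$ is a derivation. It is bilinear, and $P*_j1=P$.

We use four operations on a labelled forest $T$. In each, the surviving vertices keep their order.

* $T[j:a]$ is $T$ with the label at $j$ replaced by $a$.
* $T-\ell$ is $T$ with the leaf $\ell$ and its edge deleted.
* For an edge $e=(i\to k)$, the forest $\tau_eT$ is obtained by reattaching to $k$ all other edges at $i$, and giving $i$ and $k$ the labels $1$ and $v_iv_k$. Thus $i$ becomes a leaf labelled $1$.
* $T/e=\tau_eT-i$ is the contraction of $e$, with the merged vertex in the place of $k$.

### 2.3. Splitting the differential

Let $C^{n,p}\subset C^n_{\rm cl}$ consist of the cochains supported on graphs with exactly $p$ edges. Each instance of (C1)–(C3) involves a single number of edges, so $C^n_{\rm cl}=\bigoplus_pC^{n,p}$. This sum is finite.

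In the first two sums of (1), $Y$ is evaluated on graphs with as many edges as $\Gamma$. In the last two, it is evaluated on graphs with one edge fewer. Hence on $C^n_{\rm cl}$ we can write
$$d=d_0+(-1)^n\delta,\qquad d_0\colon C^{n,p}\to C^{n+1,p},\quad \delta\colon C^{n,p}\to C^{n+1,p+1}.\tag{3}$$
The part of $d^2=0$ that raises $p$ by two gives $\delta^2=0$. We need nothing more about $d_0$.

In the notation of 2.2,
$$(\delta Y)(T)=\sum_{e=(i\to k)}(-1)^{i-1}\,Y(T/e)+\sum_{\ell\text{ leaf}}(-1)^{\ell-1}o(\ell)\;Y(T-\ell)*_\ell v_\ell .\tag{4}$$
Only the first sign needs checking. After removing the factor $(-1)^n$, the edge $i\to k$ has coefficient $(-1)^{i+k-1}$ in (1) if $i<k$, and $(-1)^{i+k}$ if $i>k$. The merged vertex must move from position $1$ to position $k-1$ or $k$, respectively. In both cases the resulting sign is $(-1)^{i-1}$.

Let $f\in C^{n,0}$. By (C2), $\delta f=0$ if and only if $\delta f$ vanishes on the graph whose only edge is $1\to2$. By (4), this is exactly the Leibniz rule (2). For $n=0$ both conditions are empty. Therefore
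$$C^n_{\rm PV}=\{f\in C^{n,0}:\ \delta f=0\}.\tag{5}$$

## 3. Attaching a leaf

Define a linear map $D\colon\mathcal V\to\mathcal V\otimes\mathcal V$ by
$$D(a)=\sum_\alpha x_\alpha\otimes\frac{\partial a}{\partial x_\alpha}\;-\;1\otimes a .\tag{6}$$
We write $D(a)=a'\otimes a''$, with summation understood. For monomials $a$ and $b$ we have:

* **(D1)** $D(\partial a)=\partial a'\otimes a''+a'\otimes\partial a''$;
* **(D2)** $a'a''=(\deg a-1)\,a$;
* **(D3)** $D(ab)-a'\otimes a''b-b'\otimes ab''=1\otimes ab$.

For (D1), note that the sum over $\alpha$ in (6) sends a product $u_1\cdots u_s$ of elements of $U$ to $\sum_i u_i\otimes u_1\cdots\widehat{u_i}\cdots u_s$. This map commutes with $\partial$ because $\partial U\subset U$. The map $a\mapsto1\otimes a$ also commutes with $\partial$. Property (D2) is Euler's identity, and (D3) is the product rule.

For a graph $\Gamma$ on $\{1,\dots,n\}$, let $\Gamma_j$ be $\Gamma$ with a new vertex $0$, placed first, and a new edge $0\to j$. For $n\geq1$ and $Y\in C^{n+1}_{\rm cl}$, define
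$$(hY)^\Gamma_{\lambda_1,\dots,\lambda_n}(v_1,\dots,v_n)=\sum_{j=1}^nY^{\Gamma_j}_{0,\lambda_1,\dots,\lambda_n}(v_j',v_1,\dots,v_j'',\dots,v_n).\tag{7}$$
In short,
$$(hY)(T)=\sum_jY(T_j),\qquad T_j=(\Gamma_j;\,v_j',v_1,\dots,v_j'',\dots,v_n).$$

**Lemma 1.** *The operator $h$ maps $C^{n+1,p+1}$ to $C^{n,p}$.*

*Proof.* Setting $\lambda_0=0$ is a well-defined map $\mathcal V_{n+1}\to\mathcal V_n$. A cycle of $\Gamma$ is a cycle of $\Gamma_j$, and $(\Gamma\setminus e)_j=\Gamma_j\setminus e$. This gives (C1).

Extend $\sigma\in S_n$ by $\sigma(0)=0$. Its sign is unchanged, and $\sigma(\Gamma_j)=\sigma(\Gamma)_{\sigma(j)}$. Summing over $j$ gives (C2).

The components of $\Gamma_j$ are those of $\Gamma$, with $0$ added to the component of $j$. Since $\lambda_0=0$, they have the same variables $\Lambda_K$. By (D1), the map $v\mapsto(v_j',v_1,\dots,v_j'',\dots,v_n)$ intertwines the corresponding operators $\partial_K$. This gives (C3). ∎

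For $n\ge2$, put
$$\Delta=\delta h+h\delta\colon\ C^{n,p}\to C^{n,p}.$$
Since $\delta^2=0$, the operator $\Delta$ commutes with $\delta$.

**Lemma 2.** *For $n\ge2$, $Y\in C^n_{\rm cl}$ and a labelled forest $T$ on $n$ vertices,*
$$
\begin{aligned}
(\Delta Y)(T)={}&\sum_{j=1}^n\Big((\deg v_j-1)\,Y(T)-Y(T[j:v_j''])*_jv_j'\Big)\\
&-\sum_{j\text{ isolated}}Y(T[j:v_j'])*_jv_j''\;+\;\sum_{e\text{ edge}}Y(\tau_eT).
\end{aligned}\tag{8}
$$

*Proof.* Expand $(\delta hY)(T)$ and $(h\delta Y)(T)=\sum_j(\delta Y)(T_j)$ by (4). In $T_j$ the vertex $i$ has position $i+1$, so its position sign in (4) is $(-1)^i$ instead of $(-1)^{i-1}$.

The edges of $T_j$ are $0\to j$ and the edges of $T$. The leaves of $T_j$ are the vertex $0$, the leaves of $T$ other than $j$, and $j$ itself if it is isolated in $T$. So every term belongs to one of four groups.

*(a) The new edge and the new leaf.* Contracting $0\to j$ in $T_j$ gives $Y(T[j:v_j'v_j''])$, which equals $(\deg v_j-1)Y(T)$ by (D2). Deleting the leaf $0$, for which $o(0)=-1$, gives $-Y(T[j:v_j''])*_jv_j'$. Together these form the first sum in (8).

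*(b) An isolated vertex $j$ of $T$.* It is a leaf of $T_j$ with $o(j)=1$, so it contributes $(-1)^jY(T_j-j)*_jv_j''$. Moving the vertex $0$ to the place vacated by $j$ costs $(-1)^{j-1}$ and turns $T_j-j$ into $T[j:v_j']$. This gives the second sum.

*(c) A leaf $\ell$ of $T$.* Its contributions to $\delta hY$ and to $h\delta Y$ are
$$(-1)^{\ell-1}o(\ell)\sum_{j\ne\ell}Y\big((T-\ell)_j\big)*_\ell v_\ell
\qquad\text{and}\qquad
(-1)^{\ell}o(\ell)\sum_{j\ne\ell}Y(T_j-\ell)*_\ell v_\ell .$$
They cancel, because $(T-\ell)_j=T_j-\ell$.

*(d) An edge $e=(i\to k)$ of $T$.* Its total contribution is
$$(-1)^{i-1}\Big(\sum_{j\ne i}Y\big((T/e)_j\big)-\sum_jY(T_j/e)\Big).$$
For $j\ne i,k$ we have $(T/e)_j=T_j/e$, and these terms cancel. The remaining three, $(T/e)_k$, $T_i/e$ and $T_k/e$, differ only in the labels at the vertices $0$ and $k$. These labels are, respectively,
$$D(v_iv_k),\qquad v_i'\otimes v_i''v_k,\qquad v_k'\otimes v_iv_k''.$$
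By (D3), the contribution is $(-1)^{i-1}Y(T')$, where $T'$ is $T/e$ with a new first vertex $0$, labelled $1$, and an edge $0\to k$. Moving this vertex to the place vacated by $i$ costs $(-1)^{i-1}$ and turns $T'$ into $\tau_eT$. This gives the third sum. ∎

Call an edge *trivial* if one of its ends is a leaf labelled $1$. Define the *size* of $T$ by
$$|T|=\sum_j\deg v_j+\#\{\text{nontrivial edges of }T\}.$$
Let $t$ be the number of trivial edges. Let $s_0$ and $s_1$ be the numbers of isolated vertices whose labels have degree $0$ and $1$. Put
$$w(T)=\sum_j\deg v_j+s_0-s_1+t .$$
The next lemma says that $\Delta$ is triangular with respect to size, with diagonal entries $w(T)$.

**Lemma 3.** *Let $n\ge2$, let $Y\in C^n_{\rm cl}$, and let $T$ be a labelled forest on $n$ vertices.*

1. *If $Y$ vanishes on all labelled forests of size less than $|T|$, then $(\Delta Y)(T)=w(T)\,Y(T)$.*
2. *If $T$ has an edge, then $1\le w(T)\le|T|+n$.*

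*Proof.* (1) Substitute (6) into (8). The $j$-th term of the first sum becomes
$$(\deg v_j)\,Y(T)-\sum_\alpha Y\big(T[j:\partial v_j/\partial x_\alpha]\big)*_jx_\alpha .$$
Replacing a label by one of lower degree keeps trivial edges trivial, so it lowers the size. Hence only $(\deg v_j)Y(T)$ survives.

An isolated vertex $j$ contributes in addition
$$Y(T[j:1])*_jv_j-\sum_\alpha Y(T[j:x_\alpha])*_j\frac{\partial v_j}{\partial x_\alpha}.$$
For the same reason, this equals $Y(T)$ if $\deg v_j=0$, equals $-Y(T)$ if $\deg v_j=1$, and vanishes if $\deg v_j\ge2$.

Now let $e=(i\to k)$ be an edge. If $i$ is a leaf labelled $1$, then $\tau_eT=T$. If $k$ is a leaf labelled $1$, then $\tau_eT$ is obtained from $T$ by interchanging $i$ and $k$ and reversing $e$, and the two signs cancel. So each trivial edge contributes $Y(T)$.

If $e$ is nontrivial, it becomes trivial in $\tau_eT$. Every trivial edge of $T$ stays trivial, since its leaf labelled $1$ is not an end of $e$. The total degree is unchanged. Thus $|\tau_eT|<|T|$, and $e$ contributes $0$. Adding all contributions gives $w(T)Y(T)$.

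(2) The number $\sum_j\deg v_j-s_1$ is at least the total degree of the labels at non-isolated vertices. A forest with an edge has a leaf. Either the label of that leaf has positive degree, or its edge is trivial. In both cases $w(T)\ge1$.

In a forest, the number of components plus the number of edges is $n$. So $s_0+t\le n$, which gives the upper bound. ∎

## 4. Proof of the theorem

**Proposition 4.** *If $p\ge1$, $Y\in C^{n,p}$ and $\delta Y=0$, then $Y=\delta Z$ for some $Z\in C^{n-1,p-1}$.*

*Proof.* We may assume $n\ge2$, since otherwise $C^{n,p}=0$. Let $F^r\subset C^{n,p}$ consist of the cochains vanishing on all labelled forests of size less than $r$. Thus $F^0=C^{n,p}$. Define polynomials $q_r$ and $g_r$ by
$$q_r(z)=\prod_{m=1}^{r+n}\Big(1-\frac zm\Big)=1-z\,g_r(z).$$
This is the only place where we use characteristic $0$.

By Lemma 3, $\Delta$ preserves $F^r$. For a cochain in $F^r$, it multiplies the value at each $T$ of size $r$ by $w(T)$, which is a root of $q_r$ when $T$ has $p$ edges. Hence $q_r(\Delta)F^r\subset F^{r+1}$.

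Put
$$Y_0=Y,\qquad Y_{r+1}=q_r(\Delta)Y_r,\qquad W_r=g_r(\Delta)Y_r.$$
Then $Y_r$ and $W_r$ lie in $F^r$. Both are killed by $\delta$, because $\delta$ commutes with $\Delta$. Therefore
$$Y_r-Y_{r+1}=\Delta W_r=\delta hW_r .$$

The sum $W=\sum_{r\ge0}W_r$ is finite on each labelled forest. It is a cochain, since each instance of (C1)–(C3) involves only finitely many values. Each value of $\delta hW$ also involves only finitely many values of $W$. So
$$\delta hW=\sum_{r\geq 0}(Y_r-Y_{r+1})=Y,$$
and we take $Z=hW$. ∎

*Proof of the Theorem.* We claim that
$$Y\in C^n_{\rm cl}\ \text{ and }\ dY\in C^{n+1}_{\rm PV}\quad\Longrightarrow\quad Y\in C^n_{\rm PV}+dC^{n-1}_{\rm cl}.\tag{9}$$
Write $Y=Y^{(0)}+\dots+Y^{(p)}$ with $Y^{(i)}\in C^{n,i}$, and use induction on $p$. By (3), the component of $dY$ with $p+1$ edges is $(-1)^n\delta Y^{(p)}$. Since $dY$ is supported on the edgeless graph, $\delta Y^{(p)}=0$.

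If $p=0$, then $Y\in C^n_{\rm PV}$ by (5). If $p\ge1$, Proposition 4 gives $Y^{(p)}=\delta Z$ with $Z\in C^{n-1,p-1}$. The cochain $Y-(-1)^{n-1}dZ$ has the same differential as $Y$, and all its components have fewer than $p$ edges. The induction hypothesis applies to it, and (9) follows.

Applying (9) to a cocycle $Y$ shows that $H^n_{\rm PV}\to H^n_{\rm cl}$ is surjective. For injectivity, suppose that $f\in C_{\rm PV}$ equals $dY$ with $Y\in C_{\rm cl}$. By (9), $Y=g+dZ$ with $g\in C_{\rm PV}$. Then $f=dg$ is already exact in $C_{\rm PV}$. ∎

## 5. Coefficients and superalgebras

**Coefficients.** Let $M$ be a PVA module over $\mathcal V$ on which $1$ acts as the identity. The complexes with coefficients in $M$ [4] are given by the same formulas, with $M$ in place of $\mathcal V$ in the definition of $\mathcal V_n$. The operator $h$ changes only the inputs of a cochain. About $*_j$ we used only bilinearity and $P*_j1=P$. So the same proof gives $H_{\rm PV}(\mathcal V,M)\cong H_{\rm cl}(\mathcal V,M)$.

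**Superalgebras.** As in [1], we have written out the purely even case. Now let $U$ be a superspace with $\partial$ even, and let $S(U)$ be the free supercommutative algebra on $U$. Choose the $x_\alpha$ homogeneous, use left derivatives in (6), and read every permutation of labels with the Koszul sign rule. Then $D$ is even and (D1)–(D3) hold.

Lemmas 1 and 2 are identities between composites of $Y$, permutations of tensor factors, and the even maps $D$, $\partial$ and multiplication. Their proofs use only (C1)–(C3), commutativity and (D1)–(D3), so they hold unchanged. In Lemma 3, the diagonal terms return every label other than $1$ to its original position. They therefore acquire no Koszul sign, and $w(T)$ is the same. Section 4 is unchanged. Thus the Theorem also holds for Poisson vertex superalgebras.
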